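\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\qm}{\mathsf{QM}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
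\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}

\begin{document}

\title{Vanishing and functional equation\\ for the cohomology of stable pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a nonsingular projective 3-fold with $K_X=L_1\otimes L_2$. Nekrasov and Okounkov explain the rationality of the $K$-theoretic series of stable pairs by a conjectural theory of membranes in the total space of $L_1\oplus L_2$. In this picture the poles of the series come from curves which can move away from $X$, and all other cycles contribute Laurent polynomials. We prove this polynomiality, together with the functional equation, for the individual cohomology groups of the twisted virtual structure sheaf with descendents. The 3-fold is arbitrary and the cycle may be singular and non-reduced. Our hypothesis is that $c_1(L_1)$ and $c_1(L_2)$ are not effective on any subcycle. If the support has no loops, this says exactly that the cycle cannot leave $X$. The same method gives a vanishing theorem for quasimaps from any curve to the instanton moduli spaces.
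\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Summary}
Pandharipande and Thomas conjectured that the descendent series of stable pairs on a 3-fold are rational functions of the boxcounting variable $q$. This is known for Calabi--Yau 3-folds \cite{Br,To}, for toric 3-folds \cite{PP}, for primary insertions on semi-Fano 3-folds \cite{Pa}, and for arbitrary insertions in classes all of whose summands have positive anticanonical degree \cite{AJ,KM}. For certain toric pairs the series are Laurent polynomials \cite{MR}. In $K$-theory, Smirnov \cite{Sm} deduced the rationality of the capped descendent vertex of the instanton moduli from Okounkov's large framing vanishing \cite{Ok}. Other quiver varieties are treated in \cite{AO,Zhu}.

Nekrasov and Okounkov \cite{NO} proposed a geometric reason for rationality. Write $K_X=L_1\otimes L_2$ and let $Z$ be the total space of $L_1\oplus L_2$. They identify $q$ with an automorphism of $Z$ which scales the fibers, and the $K$-theoretic series with the character of a sheaf on a space of curves in $Z$. The comparison is made over the Chow variety of $X$. Poles in $q$ can then come only from curves which move off to infinity along the fibers. A cycle which cannot leave $X$ should contribute a Laurent polynomial, symmetric under $q\mapsto q^{-1}$, $L_1\leftrightarrow L_2$. The required space of curves is known only in special cases, see \cite{GPS,HS} for the present state of the problem. In Section 2.2 of \cite{NO} it is also asked whether the picture extends from $K$-theory classes to complexes.

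In this paper we prove the polynomiality and the symmetry for complexes. Our main result, Theorem \ref{main}, says that for a suitable cycle \emph{every cohomology group} of the twisted virtual structure sheaf vanishes for all but finitely many powers of $q$. It also lifts the functional equation to an isomorphism. There is no assumption on $X$, and the singularities and multiplicities of the cycle are arbitrary. The rationality theorems quoted above concern Euler characteristics or intersection numbers and do not control these groups.

The hypothesis of Theorem \ref{main} is the one predicted by \cite{NO} when the support of the cycle has no loops, and it always holds when $L_1$ and $L_2$ have negative degrees. For supports with loops it can be more restrictive than the prediction. We do not construct the space of membranes, and we do not prove rationality for cycles which do move.

The proof removes the stability condition altogether. We embed the moduli of pairs in a stack of complexes which is preserved by duality, and show that the complement contributes nothing. Filtering local cohomology along unstable strata is the method of Teleman and Halpern-Leistner \cite{Te,HL}, and duality was used for the functional equation in \cite{To,Br}. Two further steps are needed here.

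First, the stack is not quasi-smooth, because $\Ext^3$ does not vanish. This is the usual obstacle to wall-crossing on a general 3-fold. We avoid it by working with the dualizing complex and with a stratification which involves no slopes. Second, weights of automorphisms do not suffice to kill the strata. We use instead the action of line bundles on a formal neighborhood of the curve. This is modeled on Mumford's proof that a nontrivial line bundle in $\Pic^0$ of an abelian variety is acyclic \cite{Mu}, and on its use by Arinkin for compactified Jacobians \cite{Ar}.

In the rest of the introduction we state the results and deduce the main ones from Theorem \ref{unfold}. Section \ref{dualsec} contains two general vanishing statements. In Section \ref{picsec} we construct the line bundles which act. Theorem \ref{unfold} is proved in Section \ref{stacksec}, and quasimaps are treated in Section \ref{qmsec}.

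\subsection{Stable pairs}
We work over $\C$. If $\fY$ is a derived stack with dualizing complex $\omega_{\fY}$, $W\subset\fY$ is closed, and $\cK$ is a perfect complex, we write
$$
\sH_W(\fY,\cK)=\RG_W(\fY,\omega_{\fY}\otimes\cK).
$$
The subscript is omitted when $W=\fY$.

Let $X$ be a nonsingular projective 3-fold. Fix line bundles with $L_1\otimes L_2= K_X$ and a curve class $\beta$, and set $c=-K_X\cdot\beta$. Let $P_n$ be the moduli space of stable pairs
$$
E=[\,\cO_X\to F\,],\qquad [F]=\beta,\quad \chi(F)=n,
$$
with $\cO_X$ in degree $0$ \cite{PT}. It is empty for $n$ less than some integer $n_\beta$. We give $P_n$ the derived structure of a moduli space of complexes with trivialized determinant \cite{STV}. It is quasi-smooth, so $\omega_{P_n}$ is a shifted line bundle. Up to sign its class is $\cO_{\vir}\otimes K_{\vir}$. For a line bundle $L$ on $X$ set
$$
\sD(L)=\det\RG(X,E\otimes L)^{-1}.
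$$
Up to a constant factor this is $\det\RG(F\otimes L)$.

The complex $\omega_{P_n}\otimes\sD(L_1)$ is our form of the twisted virtual structure sheaf of \cite{NO}. Indeed, by Serre duality the square of $K_{\vir}\otimes\sD(L_1)$ is
$$
K_{\vir}\otimes\det\RG\big(F\otimes(L_1-L_2)\big)
$$
times $\det\RHom(F,F)\otimes\det\RG(F\otimes(1-L_1)(1-L_2))^{-1}$. The Chern classes of the last two factors are determined by the cycle of $F$. Twists coming from the Chow variety are left free in \cite{NO} as well.

A \emph{descendent of type $(a,b)$} is a complex
$$
\tau=\bigotimes_{i=1}^{a}\RG(X,E\otimes\alpha_i)\otimes\bigotimes_{j=1}^{b}\RG(X,E^\vee\otimes\alpha'_j),
$$
where $\alpha_i,\alpha'_j$ are perfect complexes on $X$. Exchanging $E$ and $E^\vee$ gives a descendent $\tau^*$ of type $(b,a)$.

For an effective $1$-cycle $\Gamma$ of class $\beta$, let $W_\Gamma\subset P_n$ be the closed set of pairs with cycle $\Gamma$. The contribution of $\Gamma$ to the coefficient of $q^n$ is the complex
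$$
\sH_n(\Gamma,L_1,\tau)=\sH_{W_\Gamma}\big(P_n,\sD(L_1)\otimes\tau\big).
$$
It is the local cohomology at the point $\Gamma$ of the direct image on the Chow variety.

\subsection{Cycles which cannot leave the 3-fold}
\begin{Definition}
Let $b\ge0$. A line bundle $L$ is \emph{$b$-ineffective} on $\Gamma$ if the following holds. For every cycle $0<\Gamma'\le\Gamma$ with support $C$, and every effective zero-cycle $\eta$ on $C$ of degree at most $b$, the class
$$
c_1(L)\cap\Gamma'+\eta\ \in\ \CH_0(C)
$$
is not effective. The zero class counts as effective.
\end{Definition}

Write $\Gamma=\sum d_iC_i$ and let $\widetilde C_i$ be the normalization of $C_i$. If $L\cdot C_i<-b$ for all $i$, then $L$ is $b$-ineffective. If $L$ is $0$-ineffective, then
\begin{equation}\label{nosec}
H^0(\widetilde C_i,L^{k})=0\quad\text{for all $i$ and all } 1\le k\le d_i .
\end{equation}
Consider the graph whose vertices are the components and the singular points of the support, and whose edges are the branches at the singular points. We say that the support has \emph{no loops} if this graph is a forest. In this case (\ref{nosec}) implies that $L$ is $0$-ineffective, by Lemma \ref{loops}.

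Condition (\ref{nosec}) for both $L_1$ and $L_2$ says that $\Gamma$ is the only compact effective cycle in $Z$ which projects to $\Gamma$. Indeed, the fiber coordinates on such a cycle have characteristic polynomials with coefficients in the groups (\ref{nosec}). Conversely, a section $s$ of $L_j^k$ gives the curve $u^k=s$ in the total space of $L_j$.

\subsection{Vanishing theorems}
\begin{Theorem}\label{main}
Assume that $L_1$ is $a$-ineffective and $L_2$ is $b$-ineffective on $\Gamma$. Then for every descendent $\tau$ of type $(a,b)$ and every $n$ there is an isomorphism
$$
\sH_n(\Gamma,L_1,\tau)\ \cong\ \sH_{c-n}(\Gamma,L_2,\tau^*).
$$
In particular, $\sH_n(\Gamma,L_1,\tau)=0$ unless $n_\beta\le n\le c-n_\beta$.
\end{Theorem}

For example, let $\Gamma=dC$ be a multiple of a nonsingular curve, which is the geometry of the 1-leg vertex, and let $\tau=1$. The hypothesis is that $L_1^k$ and $L_2^k$ have no sections on $C$ for $1\le k\le d$. If $K_X|_C$ is trivial and $L_1|_C$ is non-torsion of degree $0$, it holds for all $d$. In large genus it can hold with $K_X\cdot C>0$.

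When the degrees are negative there is a global form.

\begin{Theorem}\label{global}
Assume that $L_1\cdot C<-a$ and $L_2\cdot C<-b$ for every component $C$ of every effective cycle of class $\beta$. Then for $\tau$ of type $(a,b)$,
$$
\sH\big(P_n,\sD(L_1)\otimes\tau\big)\ \cong\ \sH\big(P_{c-n},\sD(L_2)\otimes\tau^*\big).
$$
The sum of these complexes over all $n$ has finite-dimensional total cohomology.
\end{Theorem}

The isomorphisms respect any group acting on the data, including the identification $L_1\otimes L_2=K_X$. Taking Euler characteristics gives the following.

\begin{Corollary}
Under the assumptions of Theorem \ref{global}, the equivariant series
$$
\mathsf{Z}(q;L_1,\tau)=\sum_n(-q)^n\,\chi\big(P_n,\cO_{\vir}\otimes K_{\vir}\otimes\sD(L_1)\otimes\tau\big)
$$
is a Laurent polynomial, and $\mathsf{Z}(q;L_1,\tau)=(-q)^{c}\,\mathsf{Z}(q^{-1};L_2,\tau^*)$.
\end{Corollary}

With $\tau=1$ this applies to all curve classes whenever $L_1^{-1}$ and $L_2^{-1}$ are ample, as for $\cO(-2)\oplus\cO(-2)$ and $\cO(-1)\oplus\cO(-3)$ on $\bP^3$.

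For a nonsingular curve the hypothesis of Theorem \ref{main} is also necessary.

\begin{Proposition}\label{sharp}
Let $\Gamma=C$ be a connected nonsingular curve of genus $g$, and let $j\in\{1,2\}$. If $H^0(C,L_j)\ne0$, then $\sH_n(\Gamma,L_j,1)\neq0$ for all $n\ge1-g$.
\end{Proposition}

\subsection{Instanton moduli}\label{instsec}
Let $C$ be a connected nonsingular projective curve. Fix line bundles $A_1,A_2$ and two bundles $U,G$ of rank $r\ge1$ on $C$. Let $\fQ_d$ be the derived stack of bundles $V$ of rank $v$ and degree $d$ with maps
$$
B_s:V\to V\otimes A_s,\qquad i:U\to V,\qquad j:V\to U\otimes A_1A_2,
$$
satisfying $[B_1,B_2]+ij=0$. Let $\qm^+_d\subset\fQ_d$ be the open locus where $i(U)$ generates $V$ under $B_1,B_2$ at the generic point. Let $\qm^-_d$ be the open locus where $\ker j$ contains no nonzero invariant subsheaf. These are the spaces of twisted quasimaps to the instanton moduli $\cM(v,r)$ for the two stability conditions \cite{Ok}. In this setting we put
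$$
\kappa=K_C\otimes (A_1A_2)^{-1},\qquad L_1=\det G\otimes\det U,\qquad L_2=\kappa^{r}\otimes L_1^{-1},
$$
and $\sD=\det\RG(C,V\otimes G)$. The complex $\omega\otimes\sD$ is the symmetrized virtual structure sheaf, up to a shift and powers of the lines $\det V|_x$. Consider the descendent
$$
\tau=\Lambda^{a_1}V|_{x_1}\otimes\dots\otimes\Lambda^{a_s}V|_{x_s},\qquad x_1,\dots,x_s\in C .
$$

\begin{Theorem}\label{inst}
Assume that $L_1(x_1+\dots+x_s)^k$ and $L_2^k$ have no nonzero sections for $1\le k\le v$. Then for all $d$,
$$
\sH(\qm^+_d,\sD\otimes\tau)\ \cong\ \sH(\qm^-_d,\sD\otimes\tau),
$$
and both sides vanish for all but finitely many $d$.
\end{Theorem}

Take $C=\bP^1$, trivial $A_1,A_2,U$, and $G=\cO(-1)^{r}$. Then $L_1=L_2=\cO(-r)$, and $\qm^-_d$ is empty for $d>0$. The Schur functor $S_\lambda$ is a summand of a product of $\lambda_1$ exterior powers. We obtain a large framing vanishing for cohomology groups.

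\begin{Corollary}
In this situation $\sH(\qm_d^+,\sD\otimes S_\lambda V|_x)=0$ for all $d>0$, provided $r>\lambda_1$.
\end{Corollary}

The inequality $r>\lambda_1$ is the one conjectured in \cite{Sm} for the analogous $K$-theoretic statement about relative quasimaps.

\subsection{Removing the stability condition}
Let $\fM_n$ be the derived stack of perfect complexes $E$ on $X$ with trivialized determinant such that:
\begin{itemize}
\item $E$ has Tor-amplitude $[-1,1]$;
\item outside a closed set of dimension at most $1$, $E$ is a line bundle in degree $0$;
\item $E$ has the numerical invariants of a pair in $P_n$.
\end{itemize}
In Section \ref{cyclesec} we check that $P_n$ is open in $\fM_n$, and we extend the cycle map to $\fM_n$. We write $W_\Gamma\subset\fM_n$ again for the closed set of complexes with cycle $\Gamma$. The stack $\fM_n$ is in general neither quasi-compact nor quasi-smooth.

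\begin{Theorem}\label{unfold}
Let $\tau$ be of type $(a,b)$. The restriction map
$$
\sH_W\big(\fM_n,\sD(L_1)\otimes\tau\big)\longrightarrow\sH_{W\cap P_n}\big(P_n,\sD(L_1)\otimes\tau\big)
$$
is an isomorphism in each of the following cases:
\begin{itemize}
\item[(i)] $W=W_\Gamma$, and $L_2$ is $b$-ineffective on $\Gamma$;
\item[(ii)] $W=\fM_n$, and $L_2\cdot C<-b$ for every component $C$ of every effective cycle of class $\beta$.
\end{itemize}
\end{Theorem}

No condition is imposed here on $L_1$ or $a$.

\subsection{Proof of the main Theorems \ref{main} and \ref{global}}
Duality preserves $\mathrm{ch}_2$ and changes the sign of $\mathrm{ch}_3(E)=c/2-n$. So $E\mapsto E^\vee$ is an isomorphism $\fM_n\cong\fM_{c-n}$ of derived stacks. It preserves cycles by Lemma \ref{cycle}, and it takes $\tau$ to $\tau^*$. By Serre duality,
$$
\RG(X,E\otimes L_1)=\RG(X,E^\vee\otimes L_2)^\vee[-3],
$$
so it takes $\sD(L_1)$ to $\sD(L_2)$. Hence
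$$
\sH_W\big(\fM_n,\sD(L_1)\otimes\tau\big)\cong\sH_W\big(\fM_{c-n},\sD(L_2)\otimes\tau^*\big),
$$
where $W$ is either $W_\Gamma$ or the whole stack. Apply Theorem \ref{unfold} to the left side, and apply it to the right side with $L_1$ and $L_2$ exchanged. This gives the two isomorphisms.

The vanishing follows because $P_{c-n}$ is empty for $n>c-n_\beta$. In Theorem \ref{global} each remaining term has finite-dimensional cohomology, since $P_n$ is proper and quasi-smooth. $\Box$

\section{Cohomology of the dualizing complex}\label{dualsec}
\subsection{Standard facts}
Our derived stacks are Artin stacks, locally almost of finite type, with affine stabilizers. The complex $\omega_\fY$ is the ind-coherent dualizing complex of \cite{GR}. It is locally bounded below, so it can also be regarded as a quasi-coherent complex. Its cohomology on an increasing union of open substacks is the limit of its cohomology on the members of the union. We use the following facts.

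\begin{itemize}
\item[(D1)] On a quasi-compact stack, global sections of ind-coherent complexes commute with filtered colimits \cite{DG}.

\item[(D2)] Let $\fY$ be quasi-compact and let $\widehat W$ be its formal completion along $W$. Then $\sH_W(\fY,\cK)=\RG(\widehat W,\omega_{\widehat W}\otimes\cK)$. This is the colimit of $\sH(W',\cK)$ over closed derived substacks $W'$ supported on $W$. See Section 7 of \cite{GRind}.

\item[(D3)] Let $\iota:\fS\to\fU$ be a closed immersion whose normal complex $N=T_{\fS/\fU}[1]$ is perfect. The local cohomology of $\omega_\fU$ along $\fS$ has an exhaustive increasing filtration with graded pieces $\iota_*(\omega_\fS\otimes\Sym^kN)$, $k\ge0$. See Volume II, Chapter 9, Section 5 of \cite{GR}.

\item[(D4)] If $\pi:\fS\to\fZ$ is quasi-smooth, then $\omega_\fS=\pi^*\omega_\fZ\otimes\omega_\pi$, where $\omega_\pi$ is a shifted line bundle compatible with base change. For smooth maps and for derived zero loci it is given by the usual determinant formulas.
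\end{itemize}
In (D3) there is no restriction on the amplitude of $N$. This is the reason for using $\omega$ instead of the structure sheaf.

\subsection{Removing a stratum}
Let $T$ be a perfect complex of Tor-amplitude $[-1,1]$ on $\fZ$, and let $\pi:\fS\to\fZ$ be its total space. Locally $T=[T^{-1}\to T^0\to T^1]$, and $\fS$ is the quotient by $T^{-1}$ of a derived zero locus in $T^0$. Thus $\pi$ is quasi-smooth and quasi-compact, and $\pi_*\cO_\fS=\Sym T^\vee$.

Scaling the fibers makes $\pi_*\omega_\pi$ a graded module over $\Sym T^\vee$, locally free of rank one. Its generating piece is $\lambda[\rk T]$ for a line bundle $\lambda$ on $\fZ$. By (D4) and the projection formula,
\begin{equation}\label{push}
\pi_*\omega_\fS=\omega_\fZ\otimes\lambda\otimes\Sym T^\vee\,[\rk T].
\end{equation}
The formation of $\lambda$ commutes with base change, and $\lambda=\det T^\vee$ whenever $T$ is globally a complex of bundles.

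\begin{Proposition}\label{stratum}
Let $\iota:\fS\to\fU$ be a closed immersion with normal complex $\pi^*N$, where $N$ is perfect. Let $W\subset\fU$ and $W_\fZ\subset\fZ$ be closed, with $\iota^{-1}W=\pi^{-1}W_\fZ$. Let $\cK$ be a perfect complex on $\fU$ such that $\iota^*\cK$ has a finite filtration with graded pieces $\pi^*\cK_\nu$, each $\cK_\nu$ perfect.

Assume that $\fZ$ is an increasing union of quasi-compact open substacks $\fZ_m$ such that
\begin{equation}\label{piece}
\sH_{W_\fZ\cap\fZ_m}\big(\fZ_m,\ \lambda\otimes\cK_\nu\otimes(T^\vee)^{\otimes u}\otimes N^{\otimes w}\big)=0
\end{equation}
for all $m$, $\nu$ and all $u,w\ge0$. Then $\sH_W(\fU,\cK)$ is unchanged by restriction to $\fU\setminus\fS$.
\end{Proposition}

\begin{proof}
We must show that $\sH_{W\cap\fS}(\fU,\cK)=0$. Choose increasing quasi-compact open substacks $\fU_m$ with $\fU_m\cap\fS=\pi^{-1}\fZ_m$. By excision our complex is the limit of the corresponding complexes for $\fU_m$. We may therefore assume $\fU=\fU_m$ and $\fZ=\fZ_m$.

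By (D1), (D3) and (\ref{push}), the complex has an exhaustive filtration whose pieces are direct sums of shifts of
$$
\sH_{W_\fZ}\big(\fZ,\ \lambda\otimes\cK_\nu\otimes\Sym^uT^\vee\otimes\Sym^wN\big).
$$
In characteristic zero these are summands of (\ref{piece}).
\end{proof}

\subsection{Vanishing by translation}
\begin{Proposition}\label{transl}
Let $\fY$ be quasi-compact, $W\subset\fY$ closed, and $\cK$ perfect. Let $B$ be the quotient stack of a nonempty smooth quasi-projective variety by a torus, and let $p:B\times\widehat W\to\widehat W$ be the projection. Suppose there are an automorphism $\sigma$ of $B\times\widehat W$ over $B$ and a line bundle $\cP$ with
$$
\sigma^*p^*\cK\cong p^*\cK\otimes\cP .
$$
If $\cP$ is acyclic on every geometric fiber of $p$, then $\sH_W(\fY,\cK)=0$.
\end{Proposition}

\begin{proof}
On every closed derived substack supported on $W$, the direct image $p_*\cP$ is bounded above. By base change its derived fibers at all field-valued points vanish. Its restriction to the classical truncation, which is noetherian, is therefore zero. Looking at the top cohomology sheaf, we get $p_*\cP=0$.

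The complex $p^*\omega_{\widehat W}$ is the dualizing complex relative to $B$, so $\sigma$ preserves it. Set $\cG=\omega_{\widehat W}\otimes\cK$. Using $\sigma$, (D2) and the projection formula,
\begin{align*}
\RG(B,\cO_B)\otimes\sH_W(\fY,\cK)&=\RG(B\times\widehat W,p^*\cG)\\
&\cong\RG(B\times\widehat W,p^*\cG\otimes\cP)=\RG(\widehat W,\cG\otimes p_*\cP)=0 .
\end{align*}
The first factor on the left is nonzero.
\end{proof}

\section{Line bundles near a curve}\label{picsec}
\subsection{A family of line bundles}
Let $C$ be a reduced projective curve in a nonsingular variety $X$, and let $\widehat X$ be the formal completion along $C$. Throughout this section $k$ is an algebraically closed extension of $\C$. For a line bundle $\ell$ on $B\times C$ and a zero-cycle $\xi=\sum n_xx$ on $C_k$, we write $\ell_\xi=\bigotimes(\ell|_x)^{n_x}$. This is a line bundle on $B_k$.

\begin{Proposition}\label{family}
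There are a stack $B$ as in Proposition \ref{transl} and a line bundle $\ell$ on $B\times\widehat X$, of degree zero on each component of $C$, such that
$$
\RG(B_k,\ell_\xi)=0\quad\text{whenever}\quad\xi\neq0\ \text{ in }\ \CH_0(C_k).
$$
\end{Proposition}

\begin{proof}
Let $\widetilde C=\coprod\widetilde C_i$ be the normalization, $A$ the product of the Jacobians of the $\widetilde C_i$, and $A^\natural\to A$ the universal vector extension. By \cite{La}, $\RG(A^\natural,\cO)=\C$. The direct image of $\cO_{A^\natural}$ on $A$ is a union of successive extensions of $\cO_A$. Every nontrivial element of $\Pic^0(A)$ is acyclic on $A$ by Section 8 of \cite{Mu}, and hence also on $A^\natural$.

Set $A'=A^\natural\times\prod_iB\Gm$. Let $\tilde\ell$ be the line bundle on $A'\times\widetilde C$ whose restriction to $A'\times\widetilde C_i$ is the Poincar\'e bundle, normalized at a point of $\widetilde C_i$, times the standard character of the $i$-th factor $\Gm$.

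Let $D$ be a divisor on $\widetilde C_k$. The weights of $\tilde\ell_D$ are the degrees of $D$ on the components. If they vanish, $\tilde\ell_D$ is the element of $\Pic^0(A_k)$ which corresponds to $\cO(D)$ under autoduality. Thus $\tilde\ell_D$ is trivial if $D$ is principal, and acyclic otherwise.

Let $\Lambda$ be the lattice of divisors on $\widetilde C$ with zero push-forward to $C$. It has finite rank, and $\CH_0(C)$ is the quotient of $\Pic(\widetilde C)$ by the image of $\Lambda$. Define a torus torsor over $A'$ by
$$
B=\Spec_{A'}\bigoplus_{\mu\in\Lambda}\tilde\ell_\mu .
$$
Then
$$
\RG(B_k,\tilde\ell_D)=\bigoplus_{\mu\in\Lambda}\RG(A'_k,\tilde\ell_{D+\mu}).
$$
This vanishes unless $D$ maps to zero in $\CH_0(C_k)$. The same formula gives $H^{>0}(B,\cO_B)=0$.

It remains to descend $\tilde\ell$ to $C$ and to extend it to $\widehat X$. Over $B$ its fibers at points with the same image in $C$ are identified. So it descends to $B\times C^{\rm sn}$, where $C^{\rm sn}$ is the seminormalization.

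The quotient $\cO^*_{B\times C^{\rm sn}}/\cO^*_{B\times C}$ is a successive extension of copies of $\cO_B$ placed at singular points. Since $H^1(B,\cO_B)=0$, the bundle descends to $B\times C$.

Finally, let $I$ be the ideal of $C$. The obstructions to extending the bundle to successive neighborhoods lie in $H^2(B\times C,\cO_B\boxtimes I^m/I^{m+1})$. These groups vanish by the K\"unneth formula.
\end{proof}

Perfect complexes on $X$ supported on $C$ are the same as perfect complexes on $\widehat X$ supported on $C$, and this holds in families. We may therefore tensor them with $\ell$.

\subsection{Determinants}
Now let $X$ be our 3-fold. For a perfect complex $\cG$ on $X_k$ supported on $C_k$, set
$$
\delta(\cG)=\det\RG(X_k,\cG\otimes\ell)\in\Pic(B_k).
$$
By d\'evissage, $\delta$ is a homomorphism on $G_0(C_k)$. It sends the class of a zero-cycle $\xi$ to $\ell_\xi$.

\begin{Lemma}\label{det}
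Let $Q$ be a sheaf supported on $C_k$ with cycle $\Gamma'$, and let $J=[\cO\to F]$ be any stable pair on $X_k$. Then
$$
\delta(Q\otimes L_1)\otimes\delta(J^\vee\otimes Q\otimes K_X)^{-1}\cong\ell_{-c_1(L_2)\cap\Gamma'} .
$$
\end{Lemma}

\begin{proof}
We first show that the derived tensor product $F^\vee\otimes Q$ has class zero in $G_0(C_k)$. This class is the Gysin pullback of $F^\vee\boxtimes Q$ along the diagonal of $X$, and the support of $F^\vee\boxtimes Q$ has dimension at most $2$. Specialization to the normal cone gives a class with support of dimension at most $2$ on the rank $3$ bundle $T_X|_C$. Such a class is zero, because the graded pieces of the filtration by dimension are quotients of Chow groups, and $\CH_j(T_X|_C)=0$ for $j\le2$.

We may thus replace $J$ by $\cO$. For any line bundle $L$, the class $[Q\otimes L]-[Q]$ is the image of $c_1(L)\cap\Gamma'$. It remains to note that $c_1(L_1)-c_1(K_X)=-c_1(L_2)$.
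\end{proof}

\subsection{Curves without loops}
\begin{Lemma}\label{loops}
If the support of $\Gamma$ has no loops, then (\ref{nosec}) implies that $L$ is $0$-ineffective on $\Gamma$.
\end{Lemma}

\begin{proof}
Suppose that $c_1(L)\cap\Gamma'$ is effective, where $\Gamma'=\sum k_iC_i$ with all $k_i>0$. Then there are nonzero rational sections $s_i$ of $L^{k_i}$ on $\widetilde C_i$ such that the push-forward of $\sum\mathrm{div}(s_i)$ is effective. By (\ref{nosec}) every $s_i$ has a pole. A pole lies over a singular point, and some other branch at that point carries a zero.

Orient the branches carrying poles from the component to the point, and those carrying zeros from the point to the component. Every oriented path can be continued, so the graph contains a cycle. This is a contradiction.
\end{proof}

\section{The stack of complexes}\label{stacksec}
\subsection{Cycles and pairs}\label{cyclesec}
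Let $E\in\fM_n$. Locally $E=[E^{-1}\to E^0\to E^1]$. The first map is injective, and its cokernel has projective dimension at most $1$ and is locally free in codimension $1$. Hence $\cH^0(E)$ is torsion-free, and the trivialization of the determinant makes it an ideal sheaf. The sheaf $\cH^1(E)$ has dimension at most $1$.

It follows that $E$ has no negative self-extensions. The conditions defining $\fM_n$ are open, so $\fM_n$ is a derived Artin stack by \cite{TV}.

A pure $1$-dimensional sheaf has projective dimension $2$, so stable pairs belong to $\fM_n$. Conversely, suppose that $\cH^1(E)$ is $0$-dimensional. Since $\Ext^2(\cH^1(E),\cO_X)=0$, the inclusion $\cH^0(E)\subset\cO_X$ extends to a map $E\to\cO_X$. Its cone $F$ is an extension of $\cH^1(E)$ by $\cO_X/\cH^0(E)$. The amplitude condition gives $\Hom(\cO_x,F)=\Ext^1(\cO_x,E)=0$, so $F$ is pure and $E$ is a stable pair. By Theorem 2.7 of \cite{PT}, pairs and their complexes have the same deformations. Thus $P_n$ is the open substack where $\cH^1(E)$ is $0$-dimensional.

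We define the cycle of $E$ as the sum of the $1$-cycles of $\cO_X/\cH^0(E)$ and $\cH^1(E)$.

\begin{Lemma}\label{cycle}
The complexes $E$ and $E^\vee$ have the same cycle. The set $W_\Gamma\subset\fM_n$ is closed.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be the locus where $E$ is not a line bundle in degree $0$. The determinant trivializes $E$ outside $\Sigma$. This defines a difference class $[\cO_X]-[E]$ in $K$-theory with supports in $\Sigma$, whose $1$-dimensional part is the cycle of $E$.

The difference class commutes with duality, and duality acts trivially on the leading term of a class of codimension $2$. The difference class is also defined in families and commutes with restriction to fibers. So the cycle is compatible with specialization. The set $W_\Gamma$ is constructible by generic flatness, and is therefore closed.
\end{proof}

\subsection{Stratification}\label{stratsec}
Fix an ample line bundle on $X$. For a sheaf $Q$ of dimension at most $1$ put $\gamma(Q)=(\deg Q,-\chi(Q))$, and order such pairs lexicographically.

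For $E\in\fM_n$ let $Q$ be the quotient of $\cH^1(E)$ by its maximal $0$-dimensional subsheaf, and set $\gamma(E)=\gamma(Q)$. There is a triangle
\begin{equation}\label{tri}
E'\to E\to Q[-1].
\end{equation}
The complex $E'$ has Tor-amplitude at least $-1$, has no cohomology above degree $1$, and has $0$-dimensional $\cH^1$. So it is a stable pair. Conversely, every extension (\ref{tri}) with $E'$ a stable pair, $Q$ pure of dimension $1$, and the right total class lies in $\fM_n$, and $Q$ is recovered from it as above.

The degree of $Q$ is at most $\deg\beta$. Also $\chi(Q)$ is bounded above, because the Euler characteristics of pairs of bounded degree are bounded below. Hence the values of $\gamma$ form a well-ordered set. The locus $\gamma=(0,0)$ is $P_n$.

Fix a value $\gamma\ne(0,0)$. Let $\fS$ be the derived stack of triangles (\ref{tri}) with $\gamma(Q)=\gamma$, together with a trivialization of $\det E$. Set
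$$
\Delta=\det Q,\qquad J=E'\otimes\Delta^{-1}.
$$
The line bundle $\Delta$ is trivial for a family over a smooth base, since $Q$ is supported in codimension $2$. Over a derived base it need not be trivial, which is why we introduce $J$. We have $\det J=\det E$, and so we get a map
$$
\pi:\fS\to\fZ,\qquad (E'\to E\to Q[-1])\mapsto(J,Q).
$$
Here $\fZ$ is a finite union of products $P\times\fN$, where $P$ is a derived moduli space of pairs and $\fN$ is a derived stack of pure $1$-dimensional sheaves.

A triangle is determined by its connecting map $Q[-1]\to E'[1]$. So $\fS$ is the total space of $T=\RHom(Q,E')[2]$ over $\fZ$. The fiber of $\fS\to\fM_n$ parametrizes quotients $E\to Q[-1]$, and its tangent complex is $\RHom(E',Q[-1])$. Together with Serre duality this gives
\begin{equation}\label{TN}
T^\vee=\RHom(E',Q\otimes K_X)[1],\qquad N=\RHom(E',Q),
\end{equation}
where $\pi^*N$ is the normal complex of $\fS\to\fM_n$.

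\begin{Lemma}\label{strata}
The locus $\fM_{\le\gamma}=\{\gamma(E)\le\gamma\}$ is open. The map $\fS\to\fM_{\le\gamma}$ is a closed immersion with complement $\fM_{<\gamma}$. The complex $T$ has Tor-amplitude $[-1,1]$.
\end{Lemma}

\begin{proof}
The sheaf $\cH^1(E)$ is the top cohomology sheaf, so it commutes with base change. Every quotient $Q_0$ of it satisfies $\gamma(Q_0)\le\gamma(E)$, with equality only for $Q_0=Q$. Indeed, if $\deg Q_0=\deg Q$, then $Q_0$ surjects onto $Q$ with $0$-dimensional kernel.

By properness of Quot schemes, $\gamma(E)$ can only increase under specialization. It is constructible, so $\fM_{\le\gamma}$ is open.

The classical truncation of $\fS$ is the relative Quot scheme of quotients of $\cH^1(E)$ with invariants $\gamma$, taken over $\fM_{\le\gamma}$. It is proper. Each nonempty geometric fiber is a single point, and its tangent space consists of maps from a $0$-dimensional sheaf to the pure sheaf $Q$. This space is zero. So the map is a closed immersion, with image $\{\gamma(E)=\gamma\}$.

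At a geometric point $H^i(T)=\Ext^{i+2}(Q,E')$. This vanishes for $i\le-2$ because $\cH^0(E')$ is torsion-free. For $i\ge2$ it is dual to $\Ext^{1-i}(E',Q\otimes K_X)$. This group vanishes for $i\ge3$ for degree reasons. For $i=2$ it equals $\Hom(\cH^1(E'),Q\otimes K_X)$, which is zero because $\cH^1(E')$ is $0$-dimensional.
\end{proof}

The complex $N$ may have cohomology in degree $2$. Proposition \ref{stratum} allows this.

\subsection{Proof of Theorem \ref{unfold}}\label{pfunfold}
We show that for every $\gamma\neq(0,0)$, restriction from $\fM_{\le\gamma}$ to $\fM_{<\gamma}$ does not change $\sH_W(-,\sD(L_1)\otimes\tau)$. The theorem then follows by induction on the well-ordered set of values, passing to the limit on increasing unions.

We apply Proposition \ref{stratum}. The cycle of $E$ is the sum of the cycles of $J$ and $Q$, so $W\cap\fS$ is the preimage of a closed set $W_\fZ$. By (\ref{tri}), the restriction of $\sD(L_1)\otimes\tau$ to $\fS$ has a finite filtration with pieces pulled back from
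$$
\cK_\nu=\det\RG(E'\otimes L_1)^{-1}\otimes\det\RG(Q\otimes L_1)\otimes\tau_\nu .
$$
Here $\tau_\nu$ is obtained from $\tau$ by replacing each occurrence of $E$ by $E'$ or by $Q[-1]$. Let $\fZ_m\subset\fZ$ be the quasi-compact open substack where all subsheaves of $Q$ have slope at most $m$. We must prove (\ref{piece}).

\medskip
\noindent\emph{Case (i).} The set $W_\fZ$ is a finite disjoint union of closed sets $W'$, according to the cycle $\Gamma'$ of $Q$, where $0<\Gamma'\le\Gamma$. Fix one of them, intersect it with $\fZ_m$, and let $C$ be the support of $\Gamma'$.

By (\ref{TN}) and the K\"unneth formula, $\tau_\nu\otimes(T^\vee)^{\otimes u}\otimes N^{\otimes w}$ is the direct image from $\fZ_m\times X^h$ of an external product of $h=a+b+u+w$ complexes. Each of them is the product of a power of $\Delta$, a complex pulled back from $P\times X$, and one of
$$
Q,\qquad Q^\vee,\qquad\cO .
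$$
Let $I_+$, $I_-$, $I_0$ be the corresponding sets of indices. Both $T^\vee$ and $N$ are linear in $Q$, so the factors $Q^\vee$ come only from $\tau$. Hence
\begin{equation}\label{bound}
|I_-|\le b .
\end{equation}
By the projection formula, (\ref{piece}) with supports in $W'$ equals $\sH_{W''}(\fZ_m\times X^h,\cK)$. Here
$$
W''=W'\times C^{I_+}\times C^{I_-}\times X^{I_0},
$$
and $\cK$ is the external product times $\omega_{X^h}^{-1}$ and the line bundle
\begin{equation}\label{line}
\lambda\otimes\det\RG(E'\otimes L_1)^{-1}\otimes\det\RG(Q\otimes L_1).
\end{equation}

Take $B$ and $\ell$ from Proposition \ref{family}. On the formal completion along $W''$, the complex $Q$ is supported on $C$. So we may define
$$
\sigma(J,Q,x_1,\dots,x_h)=(J,\,Q\otimes\ell,\,x_1,\dots,x_h).
$$
Since $\ell$ has degree zero on every component, this operation preserves the cycle of $Q$ and the Hilbert polynomials of all its subsheaves. Thus $\sigma$ is an automorphism of $B\times\widehat{W''}$ over $B$, with inverse given by $\ell^{-1}$.

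Under $\sigma$, the factor $Q|_{x_i}$ is multiplied by $\ell|_{x_i}$ and the factor $Q^\vee|_{x_i}$ by $\ell^{-1}|_{x_i}$. Every other factor of $\cK$ is either invariant or a line bundle. Hence $\sigma^*p^*\cK\cong p^*\cK\otimes\cP$ for a line bundle $\cP$.

We compute $\cP$ on the fiber $B_k$ over a geometric point $(J,Q,x)$. The stack $B_k$ is smooth, so $\det(Q\otimes\ell)$ is trivial on $B_k\times X$. Thus $\Delta$ contributes nothing, and $E'=J$ is constant along this fiber. Perfect complexes on $B_k$ are globally complexes of bundles, so $\lambda=\det T^\vee$ there. By (\ref{TN}), the line bundle (\ref{line}) contributes
$$
\delta(J^\vee\otimes Q\otimes K_X)^{-1}\otimes\delta(Q\otimes L_1).
$$
Lemma \ref{det} now gives $\cP|_{B_k}\cong\ell_\xi$ with
\begin{equation}\label{xi}
\xi=\sum_{i\in I_+}x_i-\sum_{i\in I_-}x_i-c_1(L_2)\cap\Gamma' .
\end{equation}

If $k=\C$, then $\xi\neq0$ in $\CH_0(C)$, by (\ref{bound}) and the hypothesis on $L_2$. The same holds for every $k$. Indeed, suppose that $\xi=0$ and lift the points $x_i$ to $\widetilde C$. We obtain an equality in $\Pic(\widetilde C_k)$ with a fixed element of $\Lambda$. This equation defines a nonempty closed subscheme of $\widetilde C^{I_+\cup I_-}$ over $\C$, and such a subscheme has a complex point.

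By Proposition \ref{family}, $\cP$ is acyclic on all geometric fibers. Proposition \ref{transl} gives (\ref{piece}).

\medskip
\noindent\emph{Case (ii).} Repeat the argument with $B=B\Gm$ and with $\ell$ the standard character, now defined on all of $B\times X$. No completion is needed. The weight of $\cP$ on a fiber is the degree of (\ref{xi}). It is at least $-b-L_2\cdot\Gamma'>0$, so $\cP$ is again acyclic on the fibers. $\Box$

\subsection{Proof of Proposition \ref{sharp}}
Let $m=n-1+g$. The pairs with cycle $C$ are $\cO_X\to\cO_C(D)$, with $D$ effective of degree $m$. They form a closed subscheme $S^mC\subset P_n$ with underlying set $W_\Gamma$. By (D2) and Serre duality,
$$
H^{-m}\,\sH_n(\Gamma,L_j,1)=\varinjlim H^m\big(W',\sD(L_j)^{-1}\big)^\vee,
$$
where $W'$ runs over derived thickenings of $S^mC$ in $P_n$.

The fiber of $\cO_{W'}\to\cO_{S^mC}$ lies in degrees $\le0$, and the underlying space has dimension $m$. So restriction to $S^mC$ is surjective on $H^m$. Therefore $H^0(S^mC,K_{S^mC}\otimes\sD(L_j))$ embeds in the colimit.

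The fiber of $K_{S^mC}\otimes\sD(L_j)$ at $D$ is
$$
\det H^0(\cO_D(D))^{-1}\otimes\det H^0(L_j(D)|_D).
$$
This is the norm of $L_j|_D$, that is, the descent of $L_j^{\boxtimes m}$ to $S^mC$. Its space of sections is $\Sym^mH^0(C,L_j)\neq0$. $\Box$

\section{Quasimaps}\label{qmsec}
\subsection{Strata}
We use the notation of Section \ref{instsec}. Let $\cH$ be the quotient of $V$ by the smallest invariant subsheaf containing $i(U)$. It commutes with base change. The maps $B_1,B_2$ commute on $\cH$, so it is a sheaf on the total space of $A_1\oplus A_2$.

Let $Q$ be the quotient of $\cH$ by its torsion, and let $V'=\ker(V\to Q)$. Then $V'$ is a stable quasimap. It is generically generated by the image of a fixed bundle, so its degree is bounded below. In particular $\qm^+_d$ is empty for $d\ll0$.

The pairs $\gamma=(\rk Q,-\chi(Q))$ form a well-ordered set. The Quot scheme argument of Lemma \ref{strata}, with $\cH$ in place of $\cH^1(E)$, gives a stratification of $\fQ_d$ whose open stratum is $\qm_d^+$.

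Let $\fZ$ be the derived stack of pairs $(V',Q)$, where $Q$ is a bundle with two commuting twisted endomorphisms. The remaining data form the upper triangular block. They enter the equation $[B_1,B_2]+ij=0$ linearly. So the stratum is the total space of $T=\RG(C,\cT)$ over $\fZ$, where
$$
\cT=Q^\vee\otimes\big[\,V'\to V'\otimes(A_1\oplus A_2)\oplus U\otimes A_1A_2\to V'\otimes A_1A_2\,\big].
$$
The terms are in degrees $-1,0,1$. The arrows are the linearized gauge action and moment map, and they involve the endomorphisms of $Q$ as well as those of $V'$.

The lower triangular block is $\cN=\cT^\vee\otimes A_1A_2$. Thus
\begin{equation}\label{TN2}
T^\vee=\RG(C,\cN\otimes\kappa)[1],\qquad N=\RG(C,\cN).
\end{equation}
The kernel of the first arrow of $\cN$ consists of maps $V'\to Q$ which commute with $B_1,B_2$ and kill $i(U)$. It is zero by stability. Hence $\cH^1(\cT)$ is torsion, and $T$ has Tor-amplitude $[-1,1]$.

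Finally, $(1-A_1)(1-A_2)=0$ in $K_0(C)$, so
\begin{equation}\label{class}
[\cN]=[U^\vee\otimes Q].
\end{equation}

\subsection{Proof of Theorem \ref{inst}}
Apply Proposition \ref{family} with $X=C$, and let $B$ act by $Q\mapsto Q\otimes\ell$. Exhaust $\fZ$ by bounding the slopes of the subbundles of $Q$. We argue as in Section \ref{pfunfold}, using Propositions \ref{stratum} and \ref{transl}. Only the zero-cycle $\xi$ has to be recomputed. Let $k=\rk Q$, so that $1\le k\le v$.

The complex $\cN$ is linear in $Q$. By (\ref{TN2}), each factor $T^\vee$ or $N$ contributes a point of $C$. The graded pieces of $\tau$ contain factors $\Lambda^{e_t}Q|_{x_t}$ with $0\le e_t\le k$, which contribute $\sum e_tx_t$.

By (\ref{class}), the line bundle $\lambda\otimes\sD$ contributes the first Chern class of the rank zero class $Q\otimes(G-U^\vee\otimes\kappa)$. This is $-k\,c_1(L_2)$. Therefore
$$
\xi=(\text{an effective divisor})-k\,c_1(L_2),
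$$
which is nonzero because $H^0(C,L_2^k)=0$. We conclude that
$$
\sH(\fQ_d,\sD\otimes\tau)\cong\sH(\qm^+_d,\sD\otimes\tau).
$$

Transposition of the data exchanges the two stability conditions. It gives a second stratification of $\fQ_d$, with open stratum $\qm^-_d$, and shows that $\qm_d^-$ is empty for $d\gg0$. Now $Q\subset V$ is the largest invariant subsheaf in $\ker j$, and $V'=V/Q$. The two blocks change roles:
$$
T=\RG(C,\cN),\qquad N=\RG(C,\cT).
$$
Both $T^\vee$ and $N$ are linear in $Q^\vee$. The line bundle $\lambda\otimes\sD$ contributes the first Chern class of $Q\otimes(G-U^\vee)$, which is $k\,c_1(L_1)$. Hence
$$
\xi=k\,c_1(L_1)+\sum e_tx_t-(\text{an effective divisor}).
$$
If $\xi$ were zero, then $L_1(x_1+\dots+x_s)^k$ would have a nonzero section, because $e_t\le k$. So we also have
$$
\sH(\fQ_d,\sD\otimes\tau)\cong\sH(\qm^-_d,\sD\otimes\tau).
$$
This proves the isomorphism. For all but finitely many $d$, one of the two spaces $\qm^\pm_d$ is empty. $\Box$

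\end{document}
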